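\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1:}\ }
\newcommand{\qed}{\quad\vrule height4pt width4pt depth0pt\medskip}

\title{\bf Exact Incentive Compatibility and Asymptotically Walrasian Exchange in Large Finite Economies\\ with Aggregate Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Incentives and efficiency are compatible in exchange economies with a continuum of agents. This paper establishes finite-agent counterparts in which the incentive and participation constraints hold exactly, allowing many goods, income effects, interdependent values and multidimensional types. If agents are informationally small, Walrasian allocations can be approached by ex post incentive compatible and ex post individually rational mechanisms with an arbitrarily small total subsidy. With no subsidy, the same constraints can exclude almost all trade, however small the agents are. Under Bayesian incentive and participation constraints, no subsidy is needed and all markets clear exactly, provided that one agent owns some of every good. With private values, exact market clearing is achieved in dominant strategies for all monotone preferences. The results apply to conditionally independent signals about an arbitrary space of macro states.
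\end{abstract}

\section{Introduction}

When finitely many privately informed agents trade, efficiency, voluntary participation and truthful reporting cannot in general be had together; see \cite{Hurwicz}. In a continuum economy the conflict can be avoided, since no single report moves the distribution of reports. This is shown in \cite{Hammond} for private values and in \cite{SY} for utilities that depend on finitely many macro states. Qiao, Sun and Zhang \cite{QSZ} treat a general space of macro states by means of a conditional exact law of large numbers. Such results matter for what they suggest about large finite economies. There, however, every report has some effect, and the resource constraint must hold at every profile of reports. We ask whether competitive outcomes can still be approached without relaxing the incentive and participation constraints.

Much is known about approximate incentive compatibility; see \cite{RP}, \cite{AB} and, recently, \cite{EEV}. Exact Bayesian incentive compatibility is obtained in \cite{GP} for a class of replica economies. It is obtained in \cite{MP02} and \cite{MP03} for finitely many states, when each agent's informational size is small relative to the variability of her beliefs. Ex post incentive compatibility is more demanding, and with multidimensional signals it is generically unattainable in the social choice model of \cite{JMMZ}.\footnote{That result does not cover private goods; see \cite{Bikh}.} The nearly efficient ex post mechanisms of \cite{KY} and \cite{AS} are for quasilinear traders with one-dimensional signals. The work closest to ours is that of Hashimoto \cite{Hashimoto}, who allows multidimensional signals when the designer has a given supply to distribute. In an exchange economy the designer has no such supply. Whatever one agent is offered must be given up willingly by others, whose willingness depends on that agent's own report.

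The question is not settled by earlier work even for private values. Barber\`a and Jackson \cite{BJ} show that strategy-proof, individually rational and balanced rules remain inefficient in the limit, under side conditions that include anonymity and non-bossiness. The asymptotically Walrasian mechanisms of \cite{CH} are manipulable with small probability, while those of \cite{Kov} are strategy-proof but clear markets only approximately. The double auctions of \cite{McAfee} and \cite{SHA} require quasilinear utility and restrict what each trader can buy or sell.

Our main result, Theorem \ref{thm-expost}, covers arbitrary type spaces and convex monotone preferences that may depend on all the types. Given any total subsidy $\sigma>0$, it provides a mechanism for $n$ agents that is ex post incentive compatible and ex post individually rational at every profile. The outcome is nearly Walrasian wherever groups of $O(\log(n/\sigma))$ agents have little effect on the preferences of the others. No prior, single crossing, replica structure or regularity of equilibrium is assumed. Theorem \ref{thm-notrade} shows that there is a discontinuity at $\sigma=0$. Without a subsidy, an arbitrarily weak interdependence can force autarky with probability close to one, although the gains from trade are large.

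The subsidy can be dispensed with in two cases. Theorem \ref{thm-bayes} does so under Bayesian incentive compatibility and interim individual rationality, for an arbitrary prior and with no variability condition on beliefs. Theorem \ref{thm-private} does so for private values. It gives a strategy-proof, individually rational and balanced mechanism that is asymptotically Walrasian, uniformly over all monotone preferences, when the agents are ordered at random. Thus these three requirements alone do not cause the limiting inefficiency found in \cite{BJ}. Theorem \ref{thm-macro} verifies the required informational smallness for conditionally independent signals and an arbitrary space of macro states.\footnote{Our benchmark is Walrasian equilibrium under the pooled information, whereas \cite{QSZ} study ex ante efficiency. Theorem \ref{thm-bayes} does not contain the results of \cite{MP02}, which use a different measure of informational size and obtain ex post individual rationality. We do not determine the optimal rates of convergence.}

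In the main construction, agents trade in batches at posted prices with a small fee. The scale of trade grows geometrically, so that the fees from earlier batches cover any imbalance in the next one. An agent in batch $b$ may trade only if the posted menus would survive a change in her own report and in any $b$ other reports. At most one batch is then partly open, which gives feasibility. Several ingredients have precedents. Serial choice from menus that guard against all reports of the chooser is used in \cite{Hashimoto}. Testing the distance to instability comes from the propose-test-release method of \cite{DL}. A balancing agent appears in \cite{CH}, and prices learned from a random sample appear in \cite{SHA}. The proof of Theorem \ref{thm-notrade} uses the cylinder intersections of \cite{BNS}.

Section \ref{sec-finite} states the results for finite economies, and Section \ref{sec-macro} applies them to aggregate uncertainty. The Appendix contains the proofs.

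\section{Incentive Compatible Exchange in Finite Economies}\label{sec-finite}

\subsection{Basic Definitions}\label{sub-def}

There are $m\ge2$ goods. Let $\Delta$ be the unit price simplex, $\one=(1,\dots,1)$, and $\|\cdot\|$ the maximum norm. A function $u:\R^m_+\to\R$ is {\em monotone} if $x\ge y$ implies $u(x)\ge u(y)$, with strict inequality when $x\gg y$. It is {\em strongly monotone} if the inequality is strict whenever $x\geq y$ and $x\ne y$.

An {\em economy} has agents $1,\dots,n$, with $n\ge2$. Agent $i$ has a nonempty type set $T_i$, an endowment $e_i\in[0,1]^m$, and a monotone utility function $u_i(\cdot,t)$ for each profile $t\in T=\prod_iT_i$. Write $e=(e_1,\dots,e_n)$. The designer knows the economy but not the profile.

\begin{definition}\label{df-mech}
A mechanism is a map $f:T\to(\R^m_+)^n$.
\begin{enumerate}
\item[(1)] It is {\em ex post incentive compatible} if $u_i(f_i(t),t)\ge u_i(f_i(t_i',t_{-i}),t)$ for all $i,t,t_i'$.
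\item[(2)] It is {\em ex post individually rational} if $u_i(f_i(t),t)\ge u_i(e_i,t)$ for all $i,t$.
\item[(3)] It is {\em $\sigma$-feasible} if $\sum_if_i(t)\le\sum_ie_i+\sigma\one$ for all $t$, and {\em balanced} if $\sum_if_i(t)=\sum_ie_i$ for all $t$.
\end{enumerate}
A random mechanism is a finite lottery over mechanisms, drawn independently of the types. It has one of these properties if every mechanism in its support does.
\end{definition}

The subsidy $\sigma$ is a total for the whole economy, not an amount per agent.

We measure the distance from Walrasian equilibrium by a one-sided form of the competitive gap in Anderson's core equivalence theorem \cite{Anderson}. For an agent with utility $u$, endowment $w\in[0,1]^m$ and bundle $x$, put
\[
g(p,x;u,w)=\sup\big(\{0\}\cup\{p\cdot(w-y):y\in\R^m_+,\ u(y)>u(x)\}\big).
\]
This is the income she could save at prices $p\in\Delta$ while doing better than $x$. It lies in $[0,1]$, is convex and lower semicontinuous in $p$, and is nonincreasing in $u(x)$. By monotonicity,
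\begin{equation}\label{eq-gap}
u(y)\ge u(x)\quad\Longrightarrow\quad p\cdot(w-y)\le g(p,x;u,w).
\end{equation}

\begin{definition}
Let $g_i(p,x_i,t)=g(p,x_i;u_i(\cdot,t),e_i)$. The {\em competitive gap} of an allocation $x$ at $t$ is
\[
\Gamma(t,x)=\min_{p\in\Delta}\frac1n\sum_{i=1}^ng_i(p,x_i,t).
\]
\end{definition}

Suppose that $x$ is $\sigma$-feasible and $\Gamma(t,x)\le\varepsilon$. By (\ref{eq-gap}), the minimizing price satisfies $\sum_i|p\cdot(x_i-e_i)|\le2\varepsilon n+\sigma$. Also, no coalition can make its members as well off as at $x$ from its own endowment and have more than $\varepsilon n$ of every good left over. For the grand coalition this is approximate efficiency. The following lemma, of a standard kind, shows that a vanishing gap yields equilibrium distributions in the sense of \cite{HHK}. Let $X=C(\R^m_+)\times[0,1]^m$, with locally uniform convergence on the first factor.

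\begin{lemma}\label{lm-limit}
For each $n$, take $n$ agents with characteristics in $X$ and a $1$-feasible allocation. Suppose that the competitive gaps tend to zero and the empirical distributions of characteristics converge weakly to $\nu$. Assume that $\nu$-almost every utility is strongly monotone and $\int w\,d\nu\gg0$. Then the joint empirical distributions of characteristics and bundles are tight. Every limit point $\bar\nu$ is a Walrasian equilibrium distribution for $\nu$: one has $\int x\,d\bar\nu=\int w\,d\nu$, and there is $p\gg0$ such that, $\bar\nu$-almost surely, $x$ maximizes $u$ on $\{y\geq 0:p\cdot y\le p\cdot w\}$.
\end{lemma}

Next we define an ordinal version, for small groups, of the informational size of \cite{MP02}. Let ${\cal N}_R(t)$ be the set of profiles that differ from $t$ in at most $R$ coordinates.

\begin{definition}\label{df-size}
Let $\delta_i(t;R,K)$ be the infimum of the numbers $\delta>0$ such that
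\begin{equation}\label{eq-size}
u_i(x,t')\ge u_i(y,t')\quad\Longrightarrow\quad u_i\big(x+\delta\|x-y\|\one,\,t''\big)\ge u_i(y,t'')
\end{equation}
for all $x,y\in[0,K]^m$ and all $t',t''\in{\cal N}_R(t)$ with $t_i'=t_i''=t_i$. The {\em informational size} of groups of $R$ agents at $t$ is $\delta(t;R,K)=\frac1n\sum_i\delta_i(t;R,K)$.
\end{definition}

Thus $\delta_i$ bounds the effect of any $R$ other agents on the rates of substitution of agent $i$. The effect of her own type is unrestricted. By monotonicity, $\delta_i\le1$, and (\ref{eq-size}) holds for every $\delta>\delta_i$. Informational size is nondecreasing in $R$ and $K$, and it is zero under private values.

\subsection{Ex Post Incentive Compatibility}\label{sub-expost}

In the next theorem, the probability refers only to the lottery of the mechanism.

\begin{theorem}\label{thm-expost}
For each $\varepsilon\in(0,1)$ there is a constant $C=C(m,\varepsilon)$ with the following property. Take any economy with quasi-concave utilities and any $\sigma\in(0,1]$, and put $R=\lceil C\log(n/\sigma)\rceil$. There is an ex post incentive compatible, ex post individually rational and $\sigma$-feasible random mechanism $f$ such that, for every $t\in T$,
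\[
\Pr\Big(\Gamma(t,f(t))\le\varepsilon\ \text{ and }\ \sum_if_i(t)\le\sum_ie_i\Big)\ \ge\ 1-C\Big(R\,\delta(t;R,C)+\frac{R^3}{n}\Big).
\]
\end{theorem}

For instance, if the informational size of $R$ agents is $O(R/n)$, the probability tends to one whenever $\log(1/\sigma)=o(n^{1/3})$. One may regard $\sigma\one$ as the working capital of an intermediary, who keeps any surplus and with high probability loses nothing.

\begin{remark}
If $\sum_ie_i\ge\one$, the theorem can be applied to the endowments $(1-\sigma)e_i$. The resulting mechanism is $0$-feasible in the original economy and is still ex post incentive compatible. It guarantees each agent the utility of $(1-\sigma)e_i$, and the gap rises by at most $\sigma$.
\end{remark}

\subsection{A No-Trade Theorem}\label{sub-notrade}

Since the subsidy may be so small, one might expect it to be unnecessary. This is false, even with free disposal and linear utilities.\footnote{A no-trade example for ex post mechanisms with one buyer and one seller is given in \cite{DEGST}. Theorem \ref{thm-notrade} allows arbitrarily many agents and arbitrarily weak interdependence.}

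\begin{theorem}\label{thm-notrade}
For every even $n$ and every $\delta\in(0,1)$, there is an economy with $n$ agents, two goods, strongly monotone linear utilities, and independent types with full support on finite sets, such that:
\begin{enumerate}
\item[(1)] $\delta(t;R,K)\le\delta$ for all $t,R,K$;
\item[(2)] $\Gamma(t,e)\ge1/12$ with probability at least $1-\delta$;
\item[(3)] every ex post incentive compatible, ex post individually rational and $0$-feasible mechanism, random or not, has $f(t)=e$ with probability at least $1-\delta$.
\end{enumerate}
\end{theorem}

\subsection{Bayesian Incentive Compatibility and Exact Balance}\label{sub-bayes}

Let $T$ be finite, with a common prior $P$. A random mechanism is {\em Bayesian incentive compatible} if, for all $i,t_i,t_i'$,
\[
\sum_{t_{-i}}P(t)\,\E\big[u_i(f_i(t),t)-u_i(f_i(t_i',t_{-i}),t)\big]\ge0,
\]
where $\E$ is taken over the lottery. It is {\em interim individually rational} if the same holds with $e_i$ in place of $f_i(t_i',t_{-i})$. Under these constraints one of the agents can serve voluntarily as the intermediary.

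\begin{theorem}\label{thm-bayes}
For each $\varepsilon\in(0,1)$ there is a constant $C=C(m,\varepsilon)$ with the following property. Take any economy with finite $T$ and concave utilities, and any prior $P$. Let $\sigma\in(0,1]$ satisfy $e_n\ge\sigma\one$ and
\begin{equation}\label{eq-fin}
\max_{t}\big[u_n(e_n,t)-u_n(e_n-\sigma\one,t)\big]\le\varepsilon\min_t\big[u_n(e_n+\one,t)-u_n(e_n,t)\big],
\end{equation}
and put $R=\lceil C\log(n/\sigma)\rceil$. There is a balanced, Bayesian incentive compatible and interim individually rational random mechanism $f$ such that, when $t$ is drawn from $P$,
\[
\Pr\big(\Gamma(t,f(t))>\varepsilon\big)\le\varepsilon+C\Big(R\sum_tP(t)\,\delta(t;R,C)+\frac{R^3}{n}\Big).
\]
\end{theorem}

A suitable $\sigma$ exists whenever $e_n\gg0$. It can be taken independent of $n$ if this agent's endowment is bounded away from zero and her marginal utilities near it are bounded above and away from zero.

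\subsection{Private Values}\label{sub-private}

Now let $T_i$ be the set of all monotone utility functions, with $u_i(x,t)=t_i(x)$. Neither continuity nor convexity is assumed. Ex post incentive compatibility is then strategy-proofness.

\begin{theorem}\label{thm-private}
There are constants $c,C>0$, depending only on $m$, and for each $n$ a strategy-proof, ex post individually rational and balanced mechanism $f^n$, defined for all endowments in $[0,1]^m$, with the following property. If any $n$ agents are assigned to the positions $1,\dots,n$ in uniformly random order, then with probability at least $1-\exp(-\sqrt n)$ the outcome has competitive gap at most $Cn^{-c}$.
\end{theorem}

The mechanism $f^n$ is not anonymous, so it lies outside the class studied in \cite{BJ}; the random order restores symmetry ex ante. Each agent is approached at most once and only chooses a net trade from a finite list. The designer therefore needs no knowledge of preferences or endowments.

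\section{General aggregate uncertainty}\label{sec-macro}

\subsection{The information structure}\label{sub-info}

We consider a finite-agent version of the model in \cite{QSZ}, with private tastes added. The macro state $s$ is drawn from an arbitrary probability space $S$ and is not observed. Agent $i$ observes a signal $q_i$ in a finite set $T^0$ and a taste parameter $\theta_i$ in a finite set $\Theta_i$. The profile of tastes is independent of $(s,q)$, and its distribution is otherwise arbitrary. With $t_i=(\theta_i,q_i)$ and state-dependent utility $v_i$, let
\[
u_i(x,t)=\int_Sv_i(x,\theta_i,s)\,P(ds\mid q_1,\dots,q_n).
\]
The gap $\Gamma(t,\cdot)$ then measures the distance from a competitive equilibrium in which all signals are revealed. Take one such economy for each $n$. In the following assumptions, $T^0$, $\kappa\in(0,1)$ and the constants $L_K$ do not depend on $n$.

\medskip
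{\it {\bf A1.} The signals are independent conditioned on $s$. The agents are partitioned into groups with at least $\kappa n$ members each. The members of a group $G$ have a common conditional signal distribution $\mu_{G,s}$, which gives probability at least $\kappa$ to every signal.}\footnote{This is more restrictive than \cite{QSZ}, where signal distributions may vary freely across agents. On the other hand, we do not need the signals to identify the macro state.}

{\it {\bf A2.} Each $v_i(x,\theta_i,s)$ is measurable in $s$, is concave and monotone in $x$, and vanishes at $x=0$. For every $K\ge1$ there is $L_K\geq 1$ such that
\[
a/L_K\le v_i(x+a\one,\theta_i,s)-v_i(x,\theta_i,s)\le L_Ka
\]
for all $i,\theta_i,s$, all $x\in[0,K]^m$ and all $a\in[0,K]$.}

{\it {\bf A3.} $e_n\ge\kappa\one$.}

\begin{lemma}\label{lm-small}
Under {\bf A1} and {\bf A2}, for each $K\geq 1$ there is a constant $C'$ such that $\E\,\delta(t;R,K)\le C'Rn^{-1/3}$ for all $n$ and all $1\le R\le n^{1/6}$.
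\end{lemma}

\subsection{The large finite economy}\label{sub-large}

Combining Lemma \ref{lm-small} with Theorems \ref{thm-expost} and \ref{thm-bayes} gives the following result.

\begin{theorem}\label{thm-macro}
(1) Under {\bf A1} and {\bf A2}, there are ex post incentive compatible, ex post individually rational and $\exp(-n^{1/7})$-feasible random mechanisms whose competitive gap tends to zero in probability.

(2) Under {\bf A1}, {\bf A2} and {\bf A3}, there are balanced, Bayesian incentive compatible and interim individually rational random mechanisms whose competitive gap tends to zero in probability.
\end{theorem}

Finally, suppose that values are private, so that the macro state affects only the distribution $\nu_s$ of characteristics. By Theorem 1 of \cite{QSZ}, a continuum of conditionally independent agents then has sample distribution exactly $\nu_s$. One sequence of deterministic mechanisms reaches the equilibria of this continuum economy, whatever the law of $s$.

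\begin{corollary}\label{cor-limit}
Conditioned on $s$, let $(u_1,e_1),(u_2,e_2),\dots$ be i.i.d.\ with distribution $\nu_s$ on $X$. Assume that each $\nu_s$ is concentrated on strongly monotone utilities and has a strictly positive mean endowment. Apply the mechanism $f^n$ of Theorem \ref{thm-private} to the first $n$ agents. Almost surely, the joint empirical distributions of characteristics and bundles are tight, and all their limit points are Walrasian equilibrium distributions for $\nu_s$.
\end{corollary}

\section{Appendix}

\subsection{Proof of the result in Subsection \ref{sub-def}}

\pf{Proof of Lemma \ref{lm-limit}} The distributions of characteristics converge on a Polish space, and the mean bundles are bounded. This gives tightness. Pass to a subsequence along which the joint distributions converge to $\bar\nu$ and the minimizing prices converge to some $p$. For fixed $y$, the condition $u(y)>u(x)$ is open in $(u,x)$, so $g$ is jointly lower semicontinuous. Hence $g(p,x;u,w)=0$ for $\bar\nu$-almost all $(u,w,x)$.

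By (\ref{eq-gap}), $p\cdot x\ge p\cdot w$ almost surely. Feasibility and Fatou's lemma give $\int x\,d\bar\nu\le\int w\,d\nu$, so $p\cdot x=p\cdot w$ almost surely. If $p\cdot w>0$ and an affordable bundle were better than $x$, shrinking it slightly would give $g>0$. Thus almost all agents with positive income maximize utility. They have positive mass, so strong monotonicity implies $p\gg0$. An agent with zero income then has the budget set $\{0\}$ and also maximizes. Markets clear because $p\gg0$ and the mean excess demand is nonpositive with value zero. \qed

\subsection{Proof of the result in Subsection \ref{sub-expost}}\label{sub-pf-expost}

We first replace budget sets by finite menus. Fix a fee $\gamma\in(0,1/7]$ and put
\[
\rho=\frac{\gamma^2}{2m},\qquad K=\frac1\rho+2,\qquad\eta=\frac{\gamma^2}{10},\qquad Q=\Big\lceil\frac{(m+1)K}{\eta}\Big\rceil,\qquad\Delta_\rho=\{p\in\Delta:p\ge\rho\one\}.
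\]
Let $Z^0=\gamma\mathbb{Z}^m\cap[-1,1/\rho+\gamma]^m$ and $D=|Z^0|$. Given {\em shifts} $\xi_z\in[0,\gamma)$ with $\xi_0=0$, let
\[
Z=\{z+\xi_z\one:z\in Z^0\}\subseteq[-1,K-1]^m.
\]
The $D$ shifted points are distinct.

A {\em menu} is a set $\{0\}\cup\{z\in Z:p'\cdot z\le-\gamma\}$ with $p'\in\Delta_\rho$. Half-spaces in $\R^m$ have VC dimension $m+1$, so by Sauer's lemma \cite{Sauer} there are at most $H=(D+1)^{m+1}$ menus. A menu $M$ is {\em priced by} $p\in\Delta_\rho$ if $p\cdot z\le-\gamma$ on $M\setminus\{0\}$ and $p\cdot z\ge-\gamma$ on $Z\setminus M$. Every $p\in\Delta_\rho$ prices some menu, and the prices of a given menu form a closed set. A {\em plan} is a sequence $\pi=(M_1,\dots,M_Q)$ of menus priced by a common $p$.

For a {\em scale} $\lambda\in(0,1]$ and a set $M\subseteq Z$ containing $0$, let $c_i(M,\lambda,t)$ maximize $u_i(e_i+\lambda z,t)$ over the $z\in M$ with $e_i+\lambda z\ge0$. Ties are broken by a fixed order of $Z^0$ in which $0$ comes last.

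\begin{lemma}\label{lm-menu}
If $M$ is priced by $p$ and $g_i(p,x,t)>3\gamma$, then some $z\in M\setminus\{0\}$ satisfies $e_i+z\ge0$ and $u_i(e_i+z,t)>u_i(x,t)$. In particular, $g_i(p,e_i+c_i(M,1,t),t)\le3\gamma$.
\end{lemma}

\pf{Proof} Take $y\ge0$ with $u_i(y,t)>u_i(x,t)$ and $p\cdot(y-e_i)<-3\gamma$. Then $p\cdot y\le1$, so $\|y\|\le1/\rho$. Hence there is $z^0\in Z^0$ with $y-e_i\le z^0\le y-e_i+\gamma\one$. The shifted point $z$ satisfies $p\cdot z<-\gamma$, so it belongs to $M\setminus\{0\}$. Also $e_i+z\ge y$. \qed

The next lemma says that, unless autarky is already nearly Walrasian, the fees can be collected as a surplus of every good.

\begin{lemma}\label{lm-plan}
Suppose that $\Gamma(t,e)>4\gamma$, and that either $\lambda=1$ or the utilities are quasi-concave. Put $\zeta(M)=\frac1n\sum_ic_i(M,\lambda,t)$ and $\zeta(\pi)=\frac1Q\sum_\ell\zeta(M_\ell)$. Then some plan satisfies $\zeta(\pi)\le-4\eta\one$.
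\end{lemma}

\pf{Proof} Let $M$ be priced by $p$. Since $g_i\le1$, more than $\gamma n$ agents have $g_i(p,e_i,t)>3\gamma$. By Lemma \ref{lm-menu}, each of them prefers $e_i+z$ to $e_i$ for some $z\in M\setminus\{0\}$. She then weakly prefers $e_i+\lambda z$ to $e_i$, so her choice is nonzero. Hence $p\cdot\zeta(M)\le-\gamma^2$.

Apply Kakutani's theorem on $\Delta_\rho\times[-1,K]^m$ to the correspondence
\[
(p,y)\mapsto\Big(\mathop{\rm arg\,max}_{p'\in\Delta_\rho}p'\cdot y\Big)\times{\rm conv}\{\zeta(M):M\text{ is priced by }p\}.
\]
At a fixed point $(p,y)$ we have $p'\cdot y\le p\cdot y\le-\gamma^2$ for all $p'\in\Delta_\rho$. Take for $p'$ the $j$-th vertex of $\Delta_\rho$. Since $y\ge-\one$,
\[
(1-m\rho)y_j\le-\gamma^2+m\rho=-\gamma^2/2.
\]
Thus $y\le-5\eta\one$. By Carath\'eodory's theorem, $y$ is a convex combination of at most $m+1$ vectors $\zeta(M)$ with $M$ priced by $p$. Round the weights to multiples of $1/Q$ that still sum to one, changing each by at most $1/Q$. This defines a plan with $\|\zeta(\pi)-y\|\le(m+1)K/Q\le\eta$. \qed

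Theorem \ref{thm-expost} follows from the next proposition by taking $\gamma=\varepsilon/7$ and $C\ge K$.

\begin{proposition}\label{prp-main}
There is $C=C(m,\gamma)$ with the following property. Let the utilities be quasi-concave, $\sigma\in(0,1]$ and $R=\lceil C\log(n/\sigma)\rceil$. There is an ex post incentive compatible, ex post individually rational and $\sigma$-feasible random mechanism $f$, with bundles in $[0,K]^m$, such that for every $t$, with probability at least $1-C(R\,\delta(t;R,K)+R^3/n)$, one of the following holds:
\begin{enumerate}
\item[(a)] $f(t)=e$ and $\Gamma(t,e)\le4\gamma$;
\item[(b)] $\Gamma(t,f(t))\le5\gamma$ and $\sum_if_i(t)\le\sum_ie_i-\one$.
\end{enumerate}
The finite probability space of the lottery, and a finite set containing all the net trades, depend only on $m,\gamma,n,\sigma$.
\end{proposition}

\pf{Proof} The constants implicit in $O(\cdot)$ depend only on $m$ and $\gamma$.

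\medskip\noindent{\it Step 1: the mechanism.} Define the scales
\[
\lambda_b=\min\Big\{1,\ \frac{\sigma}{Kn}\Big(1+\frac\eta K\Big)^{b-1}\Big\},\qquad b\ge1.
\]
Let $B_0\geq 1$ be the number of $b$ with $\lambda_b<1$, and let $B=\lceil B_0/\gamma\rceil$. Then $\lambda_B=1$ and $B=O(\log(n/\sigma))$. We prove the probability bound, up to a constant factor, with $R=B+1$. This suffices because the error term increases with $R$. If $n<BQ/\gamma$, the bound is vacuous for a large constant and we use autarky. Otherwise put $N=\lfloor n/(BQ)\rfloor\ge n/(2BQ)$.

Draw the following independently and uniformly:
\begin{itemize}
\item a shift $\xi_z\in\{k\gamma/n:0\le k<n\}$ for each $z\in Z^0\setminus\{0\}$;
\item a threshold $\tau\in\{\eta(1+k/n):0\le k<n\}$;
\item a family of disjoint sets $J_{b\ell}$ of $N$ agents each, for $1\le b\le B$ and $1\le\ell\le Q$.
\end{itemize}
Batch $b$ is $\bigcup_\ell J_{b\ell}$. For each draw of the shifts, fix an order of the plans. For $\pi=(M_1,\dots,M_Q)$ let
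\[
Y_b(\pi,t)=\frac1{QN}\sum_{\ell=1}^Q\sum_{i\in J_{b\ell}}c_i(M_\ell,\lambda_b,t).
\]
Say that $\pi$ {\em passes test $b$} at $t$ if $Y_b(\pi,t)\le-\tau\one$. Let $\pi_b(t)$ be the first plan that passes all tests $b'$ with $\lambda_{b'}=\lambda_b$. Put $F(t)=(\pi_1(t),\dots,\pi_B(t))$ if all these plans exist, and $F(t)=\bot$ otherwise. All batches of scale one share the same plan.

For $i\in J_{b\ell}$ let
\[
V_i(t)=\{t'\in T:t_j'\ne t_j\text{ for at most $b$ agents }j\ne i\}.
\]
Agent $i$ is {\em active} at $t$ if $F$ is constant and different from $\bot$ on $V_i(t)$. She then receives $e_i+\lambda_bc_i(M_\ell,\lambda_b,t)$, where $M_\ell$ is the $\ell$-th menu of $\pi_b(t)$. All other agents keep their endowments.

\medskip\noindent{\it Step 2: incentives and feasibility.} The set $V_i(t)$ does not depend on $t_i$, and it contains $(t_i',t_{-i})$ for every $t_i'$. So agent $i$ cannot affect whether she is active or, if she is, which menu she faces. A truthful report gives her a best element of that menu, and the menu contains $0$. This proves ex post incentive compatibility and individual rationality.

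Suppose that someone is active at $t$, and let $b$ be the last batch containing an active agent $i$. If $j$ belongs to a batch $a<b$, then
\[
V_j(t)\subseteq{\cal N}_{a+1}(t)\subseteq{\cal N}_b(t)\subseteq V_i(t),
\]
so $j$ is active too. Since $\pi_a(t)$ passes test $a$, the net trades of batch $a$ sum to at most $-\eta QN\lambda_a\one$. Those of batch $b$ sum to at most $KQN\lambda_b\one$. As $K(\lambda_{a+1}-\lambda_a)\le\eta\lambda_a$, we obtain
\[
\sum_i(f_i(t)-e_i)\le QN\Big(K\lambda_b-\eta\sum_{a<b}\lambda_a\Big)\one\le QNK\lambda_1\one\le\sigma\one.
\]

\medskip\noindent{\it Step 3: stability of individual choices.} Fix $t$, and write $\delta_i=\delta_i(t;R,K)$ and $\bar\delta=\delta(t;R,K)$. Condition on the sets $J_{b\ell}$, and take an agent $i$ in batch $b$. Call her {\em unsteady} if, for some menu $M$, the choice $c_i(M,\lambda_b,\cdot)$ is not constant on ${\cal N}^i=\{t'\in{\cal N}_R(t):t_i'=t_i\}$. In that case there are distinct $z,w\in Z^0$ such that the bundles
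\[
x=e_i+\lambda_b(z+\xi_z\one),\qquad y=e_i+\lambda_b(w+\xi_w\one)
\]
satisfy
\begin{equation}\label{eq-flip}
x,y\in[0,K]^m,\quad u_i(x,t')\ge u_i(y,t')\ \text{ and }\ u_i(y,t'')\ge u_i(x,t'')\quad\text{for some }t',t''\in{\cal N}^i.
\end{equation}
By symmetry we may assume $z\ne0$.

Fix $z,w$ and all shifts except $\xi_z$. Suppose that (\ref{eq-flip}) holds for two values $\xi<\tilde\xi$ of $\xi_z$, with bundles $x$ and $\tilde x$. Take $t'$ from the first instance and $t''$ from the second. For every $\delta>\delta_i$, (\ref{eq-size}) gives
\[
u_i(x+\delta\|x-y\|\one,t'')\ge u_i(y,t'')\ge u_i(\tilde x,t'').
\]
Now $\tilde x=x+\lambda_b(\tilde\xi-\xi)\one$ and $\|x-y\|\le\lambda_bK$. Monotonicity therefore implies $\tilde\xi-\xi\le K\delta_i$. So (\ref{eq-flip}) has probability at most $K\delta_i/\gamma+1/n$.

Sum over the at most $D^2$ pairs $(z,w)$, and then average over the sets $J_{b\ell}$. The number $W_b$ of unsteady agents in batch $b$ satisfies
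\[
\frac{\E W_b}{QN}=O(\bar\delta+1/n).
\]

\medskip\noindent{\it Step 4: stability of the plans.} For every $t'\in{\cal N}_R(t)$ and every plan $\pi$,
\[
\|Y_b(\pi,t')-Y_b(\pi,t)\|\le r_b,\qquad\text{where }r_b=\frac{K(R+W_b)}{QN}.
\]
Hence the result of test $b$ for $\pi$ is constant on ${\cal N}_R(t)$ unless $-\tau$ is within $r_b$ of the largest coordinate of $Y_b(\pi,t)$. Given the other draws, this has probability at most $2r_b/\eta+1/n$. There are $B$ tests and at most $H^Q=O(1)$ plans. Therefore $F$ is constant on ${\cal N}_R(t)$ except with probability
\[
O\big(B(\bar\delta+R/N+1/n)\big)=O(R\bar\delta+R^3/n).
\]

\medskip\noindent{\it Step 5: existence of the plans.} Suppose that $\Gamma(t,e)>4\gamma$, and condition on the shifts. For each scale, choose a plan as in Lemma \ref{lm-plan}; this choice does not depend on the sets $J_{b\ell}$. Let $\pi$ be the plan for the scale $\lambda_b$. Each coordinate of $Y_b(\pi,t)$ has mean at most $-4\eta$. It is an average of $Q$ means of samples of size $N$ drawn without replacement, so its variance is at most $K^2/N$. Since $\tau\le2\eta$, Chebyshev's inequality shows that $\pi$ fails test $b$ with probability $O(1/N)$. Thus $F(t)=\bot$ with probability $O(B/N)=O(R^2/n)$.

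\medskip\noindent{\it Step 6: conclusion.} Exclude the exceptional events of Steps 4 and 5. If $F(t)=\bot$, then (a) holds. Otherwise every agent in every batch is active, because $V_i(t)\subseteq{\cal N}_R(t)$. The net trades then sum to at most $-\eta QN\lambda_B\one\le-\one$. Let $p$ price the plan of scale one. By Lemma \ref{lm-menu}, every agent in a batch of scale one has gap at most $3\gamma$ at $p$. The other agents number at most $B_0QN+BQ\le2\gamma n$. Hence (b) holds. \qed

\subsection{Proof of the result in Subsection \ref{sub-notrade}}

\pf{Proof of Theorem \ref{thm-notrade}} Fix an integer $k\ge\max\{8,1/\delta\}$, put $A=2^{n(k+3)(k+1)^n}$, and take an integer $\Lambda>(n+1)A/\delta$. A {\em cylinder intersection} in $\{1,\dots,\Lambda\}^n$ is a set of the form $\bigcap_i\{q:q_{-i}\in S_i\}$. There are at most $2^{n\Lambda^{n-1}}$ of them. A uniformly random function $h:\{1,\dots,\Lambda\}^n\to\{0,1\}$ is constant on a given set with at least $\delta\Lambda^n/A$ points with probability at most $2^{1-\delta\Lambda^n/A}$. By the choice of $\Lambda$ and a union bound, we can fix $h$ that takes both values on every cylinder intersection with at least $\delta\Lambda^n/A$ points.

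Half of the agents are buyers, with endowment $(0,1)$, and half are sellers, with endowment $(1,0)$. The type of agent $i$ is $(a_i,q_i)$, where $q_i\in\{1,\dots,\Lambda\}$, $a_i\in\{0,\dots,k\}$ for a buyer, and $a_i=0$ for a seller. Her utility is $v_ix_1+x_2$, with value
\[
v_i=1+\frac{a_i+2h(q)}{k}.
\]
All components of the types are independent, and the $q_i$ are uniform. Each buyer's $a_i$ has full support and equals $k$ with probability at least $1-\delta/n$.

The other agents can change $v_i$ by at most $2/k$, while adding $r\one$ to a bundle raises utility by at least $2r$. So (\ref{eq-size}) holds with $1/k$, which proves (1).

For (2), suppose that $a_i=k$ for all buyers. A buyer weakly prefers $(1/2,0)$ to her endowment, and a seller weakly prefers $(0,5/4)$ to hers. At prices $(p,1-p)$, their gaps satisfy $g_B\ge1-3p/2$ and $g_S\ge9p/4-5/4$. Thus $\frac32g_B+g_S\ge\frac14$, and the average gap is at least $1/12$.

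It suffices to prove (3) for a deterministic $f$. Say that an agent {\em trades} if her net trade is nonzero. For each $i$ and $q_{-i}$, form the table of all pairs $(a_{-i},v)$, with $v\in\{1,1+1/k,\dots,2+2/k\}$, such that some report of $i$ against $(a_{-i},q_{-i})$ gives her a net trade $z$ with $vz_1+z_2>0$. Call $q$ and $q'$ equivalent if they give the same $n$ tables. There are at most $A$ equivalence classes, and each is a cylinder intersection. The classes on which $h$ is constant therefore have total probability at most $\delta$. Fix any other class. We show that nobody trades at any $(a,q)$ with $q$ in this class, using two observations.

(i) {\it If anyone trades, then a buyer and a seller trade.} Suppose that no seller trades. Buyers own none of good 1, so feasibility forces $z_1=0$ for each buyer. Individual rationality gives $z_2\ge0$, and feasibility then gives $z_2=0$. The case in which no buyer trades is symmetric.

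(ii) {\it Suppose that $i$ trades at $(a,q)$, that $q'$ is equivalent to $q$, and that $a'_{-i}=a_{-i}$. If $i$ is a buyer whose value is strictly higher at $(a',q')$, or a seller whose value is strictly lower, then she gains strictly from trade at $(a',q')$.} A buyer's net trade $z\ne0$ at $(a,q)$ satisfies $z_1\ge0$ and $v_iz_1+z_2\ge0$, so it is strictly profitable at any higher value. A seller's net trade satisfies $z_2\ge0$ and the same inequality, so it is strictly profitable at any lower positive value. The new value is thus recorded, with $a_{-i}$, in the table of $i$ for $q_{-i}$, and hence in that for $q'_{-i}$. Ex post incentive compatibility at $(a',q')$ proves the claim.

Now suppose that there is trade at some $(a,q)$ with $q$ in the class, and choose such a profile with $\sum_ia_i$ minimal. There is $q^1$ in the class with $h(q^1)=1$ and with trade at $(a,q^1)$. Indeed, if $h(q)=1$ take $q^1=q$, and otherwise apply (ii) to a trading buyer. By (i), some seller trades at $(a,q^1)$. Take $q^0$ in the class with $h(q^0)=0$. By (ii), that seller gains strictly at $(a,q^0)$.

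At $(a,q^0)$ all sellers have value one, so the sum of $z_1+z_2$ over the sellers is positive. By feasibility, some buyer $i$ has $z_1+z_2<0$. She trades, and individual rationality forces $v_i>1$, that is, $a_i\ge1$. Lower $a_i$ by one and replace $q^0$ by $q^1$. Her value rises by $1/k$, so by (ii) she still trades. This contradicts the minimality of $\sum_ia_i$. \qed

\subsection{Proof of the result in Subsection \ref{sub-bayes}}

\pf{Proof of Theorem \ref{thm-bayes}} Let $\gamma=\varepsilon/7$. We may assume $n\ge3$, since otherwise the bound is vacuous. Agent $n$ will only decide whether to finance a market among the others. Her decision carries information, so the market and the decision have to be determined together.

\medskip\noindent{\it Step 1: a market for each financing rule.} For $\alpha\in[0,1]^{T_n}$, define an economy of the agents $i<n$ by
\[
u_i^\alpha(x,t_{-n})=\sum_{t_n}\alpha(t_n)P(t)\,u_i(x,t).
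\]
If all the weights vanish at some $t_{-n}$, use equal positive weights there instead. These utilities are concave and monotone. Let $\phi^\alpha$ be the random mechanism of Proposition \ref{prp-main} for this economy. Complete it by giving agent $n$ the residual bundle
\[
e_n-\sum_{i<n}(x_i-e_i)\ \ge\ e_n-\sigma\one\ \ge\ 0.
\]
Then $\phi^\alpha$ is balanced and ignores $t_n$. Since $T$ is finite, the last sentence of the proposition shows that $\Phi=\{\phi^\alpha:\alpha\in[0,1]^{T_n}\}$ is a finite set.

\medskip\noindent{\it Step 2: a guarantee for the original utilities.} Let $R'$ be the radius in Proposition \ref{prp-main} for $n-1$ agents. Fix $t$, write $\delta_i=\delta_i(t;R'+1,K)$, and let $\bar\delta$ be the average of the $\delta_i$. If a weighted sum of utilities weakly prefers $x$ to $y$, then one of its terms does. If all its terms do, then so does the sum. It follows that agent $i$'s term in the informational size of the reduced economy, at $t_{-n}$ and with radius $R'$, is at most $\delta_i$.

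Similarly, if $x,y\in[0,K]^m$ and $u_i(y,t)>u_i(x,t)$, then $u_i^\alpha(y+\delta K\one,t_{-n})\ge u_i^\alpha(x,t_{-n})$ for all $\delta>\delta_i$. For $p\in\Delta_\rho$, only bundles $y\in[0,K]^m$ matter in the definition of the gap. Hence (\ref{eq-gap}) gives
\[
g_i(p,x,t)\le g_i^\alpha(p,x,t_{-n})+K\delta_i,
\]
where the superscript refers to the reduced economy. By convexity, replacing $p\in\Delta$ by $(1-m\rho)p+\rho\one\in\Delta_\rho$ raises a gap by at most $m\rho\le\gamma$. So every allocation with $x_i\in[0,K]^m$ for $i<n$ satisfies
\[
\Gamma(t,x)\le\Gamma^\alpha(t_{-n},x_{-n})+\gamma+K\bar\delta+1/n.
\]

Put $\beta(t)=C(R\,\delta(t;R,C)+R^3/n)$, with $C$ large. If $K\bar\delta+1/n>\gamma$, then $\beta(t)\ge1$. Otherwise the two gaps above differ by at most $2\gamma$ in the direction needed. Proposition \ref{prp-main} therefore shows that, for every $\phi\in\Phi$ and every $t$, with probability at least $1-\beta(t)$ one of the following holds:
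\begin{enumerate}
\item[(a$'$)] $\phi(t)=e$ and $\Gamma(t,e)\le\varepsilon$;
\item[(b$'$)] $\Gamma(t,\phi(t))\le\varepsilon$ and $\phi_n(t)\ge e_n+\one$.
\end{enumerate}

\medskip\noindent{\it Step 3: a fixed point.} For $\phi\in\Phi$, let $A_\phi$ be the closure of $\{\alpha:\phi^\alpha=\phi\}$. For a probability distribution $\psi$ on $\Phi$, put
\[
W(\psi,t_n)=\sum_{\phi}\psi(\phi)\sum_{t_{-n}}P(t)\,\E\big[u_n(\phi_n(t),t)-u_n(e_n,t)\big].
\]
Send $(\alpha,\psi)$ to the set of pairs $(\alpha',\psi')$ such that each $\alpha'(t_n)$ maximizes $aW(\psi,t_n)$ over $a\in[0,1]$, and $\psi'$ is supported on $\{\phi:\alpha\in A_\phi\}$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point $(\alpha,\psi)$.

Define $f$ as follows. Draw $\phi$ from $\psi$ and, independently, $U$ uniformly from $[0,1)$. At the report profile $t$, use $\phi(t)$ if $U<\alpha(t_n)$, and $e$ otherwise. Since $T_n$ is finite, this is a finite lottery over balanced mechanisms.

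\medskip\noindent{\it Step 4: incentives.} If agent $n$ has type $t_n$ and reports $t_n'$, her weighted gain over autarky is $\alpha(t_n')W(\psi,t_n)$. The truthful report maximizes this gain and makes it nonnegative.

Take $i<n$, a $\phi$ in the support of $\psi$, and a realization $f'$ of $\phi$. For every $t_{-n}$ and $t_i'$,
\[
\sum_{t_n}\alpha(t_n)P(t)\big[u_i(f_i'(t),t)-u_i(f_i'(t_i',t_{-i}),t)\big]\ge0.
\]
To see this, note that the inequality holds with $\tilde\alpha$ in place of $\alpha$ whenever $\phi^{\tilde\alpha}=\phi$. This follows from ex post incentive compatibility in the reduced economy, and is trivial if all the weights vanish. It extends to $\alpha\in A_\phi$ by continuity. The same argument applies with $e_i$ in place of $f_i'(t_i',t_{-i})$. Summing over the remaining types of the other agents and averaging over the lottery gives both constraints for agent $i$.

\medskip\noindent{\it Step 5: the gap.} We can have $\Gamma(t,f(t))>\varepsilon$ only if both (a$'$) and (b$'$) fail, or if (b$'$) holds and $\alpha(t_n)<1$. The first event has probability at most $\sum_tP(t)\beta(t)$. Let $\underline u>0$ be the minimum on the right side of (\ref{eq-fin}). Agent $n$ never loses more than $\varepsilon\underline u$, and she gains at least $\underline u$ in case (b$'$). So $\alpha(t_n)<1$ implies
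\[
0\ge W(\psi,t_n)\ge\underline u\,\Pr\big(\text{her type is $t_n$ and (b$'$) holds}\big)-\varepsilon\underline u\,P(t_n).
\]
Summing over these types shows that the second event has probability at most $\varepsilon$. \qed

\subsection{Proof of the result in Subsection \ref{sub-private}}

\pf{Proof of Theorem \ref{thm-private}} Use the menus of Subsection \ref{sub-pf-expost} with $\gamma=n^{-c}$, zero shifts and scale one, and write $c_i(M)$ for the choice of agent $i$. Put
\[
N=\Big\lfloor\frac{\gamma n}{D}\Big\rfloor,\qquad N'=\Big\lfloor\frac{\eta N}{KH}\Big\rfloor,\qquad d=\frac{\eta N'}{2DKQ}.
\]
Each of $D,H,K,Q,1/\eta$ is bounded by a power of $1/\gamma$ whose exponent depends only on $m$. We can therefore fix $c=c(m)>0$ so that, for all large $n$, these five numbers are at most $n^{0.1}$ and $d\ge n^{0.9}$. For the finitely many smaller $n$, use autarky and enlarge $C$.

The mechanism keeps an inventory, initially zero, and approaches the agents in order.

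{\it Stage 1.} For each $z\in Z\setminus\{0\}$, a block of $N$ agents is offered $z$. An agent accepts if she chooses $z$ from $\{0,z\}$. Among all subsets of the accepted trades, the mechanism executes one that maximizes the smallest coordinate of the resulting inventory. The empty subset is allowed, so the inventory is nonnegative.\footnote{Fixed trades subject to a veto are a familiar source of strategy-proofness; see \cite{BJ} and \cite{VS}. Here they serve only to create an inventory.}

{\it Stage 2.} For each menu $M$, a block of $N'$ agents choose in turn among those trades in $M$ that the current inventory can supply, and their choices are executed. Let $\hat\zeta(M)$ be their average net trade. The mechanism selects a plan $\pi=(M_1,\dots,M_Q)$ that minimizes the largest coordinate of $\hat\zeta(\pi)=\frac1Q\sum_\ell\hat\zeta(M_\ell)$.

{\it Stage 3.} All remaining agents but the last are offered $M_1,\dots,M_Q$ cyclically, again restricted to what the inventory can supply. The last agent receives her endowment and the final inventory.

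Ties are broken by fixed rules. The mechanism is balanced and individually rational. An agent in Stage 1 obtains either her offered trade or no trade, and obtains no trade if she refuses, so a truthful answer is optimal. Any later agent chooses from a set determined by her predecessors, except for the last agent, whose report is not used. Hence the mechanism is strategy-proof.

Fix $n$ agents, with profile $t$, and order them at random. If $\Gamma(t,e)\le4\gamma$, individual rationality gives the desired bound. Assume therefore that $\Gamma(t,e)>4\gamma$. Let $a(z)$ be the fraction of all agents who would accept $z$, and define $\zeta$ as in Lemma \ref{lm-plan}. Consider the following conditions:
\begin{itemize}
\item for each $z\neq 0$, at least $Na(z)-d$ agents in the block for $z$ accept;
\item $\|\sum_{i\in J}c_i(M)-|J|\zeta(M)\|\le d$ for each menu $M$, whenever $J$ is the Stage 2 block for $M$ or an initial segment of one of the $Q$ cyclic classes in Stage 3.
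\end{itemize}
These are at most $D+mH(n+1)$ scalar conditions, each concerning a fixed set of positions. Hoeffding's inequality, which also holds for sampling without replacement \cite{Hoeffding}, says that a sample sum of at most $n$ terms in an interval of length $K$ deviates from its mean by more than $d$ with probability at most $2\exp(-2d^2/(nK^2))$. Here this is at most $2\exp(-2n^{0.6})$. For large $n$, all the conditions thus hold with probability at least $1-\exp(-\sqrt n)$. Assume that they do.

Take $\pi^*$ from Lemma \ref{lm-plan}. Write $\zeta(\pi^*)=\sum_{z\ne0}w(z)z$, where $w(z)$ is the frequency with which $z$ is chosen, over all agents and the $Q$ menus of $\pi^*$. Since menus contain $0$, we have $w(z)\le a(z)$. For each $z$, one can therefore select a number of accepting agents within $d+1\le2d$ of $Nw(z)$. Their trades sum to at most $(-4\eta N+2dDK)\one\le-3\eta N\one$. So the inventory after Stage 1 is at least $3\eta N\one$.

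Stage 2 can use at most $KHN'\le\eta N$ of each good. Its choices are thus unrestricted, and it leaves an inventory of at least $2\eta N\one$. Moreover, $\|\hat\zeta(M)-\zeta(M)\|\le d/N'\le\eta$ for every $M$. Comparing $\pi$ with $\pi^*$ gives $\zeta(\pi)\le-2\eta\one$.

For every $r$, the unrestricted choices of the first $r$ agents in Stage 3 sum to at most
\[
\lfloor r/Q\rfloor\,Q\,\zeta(\pi)+Q(K+d)\one\le2QKd\,\one\le\eta N\one.
\]
By induction, each of these choices can be supplied and is made. By Lemma \ref{lm-menu}, these agents have gap at most $3\gamma$ at a price of $\pi$. The other agents number at most $(D-1)N+HN'+1\le\gamma n+1$. The competitive gap is therefore at most $5\gamma$. \qed

\subsection{Proofs of the results in Section \ref{sec-macro}}

\pf{Proof of Lemma \ref{lm-small}} It suffices to consider large $n$. Let $\hat\mu_G$ be the empirical signal distribution of group $G$, and put
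\[
S(q)=\{s\in S:\|\mu_{G,s}-\hat\mu_G\|\le n^{-1/3}\text{ for every }G\}.
\]
There are at most $1/\kappa$ groups. By Hoeffding's inequality conditioned on $s$, the event $s\notin S(q)$ has probability $O(\exp(-2\kappa n^{1/3}))$. By Markov's inequality, outside a set of signal profiles of probability $O(\exp(-\kappa n^{1/3}))$,
\[
P(S\setminus S(q)\mid q)\le\exp(-\kappa n^{1/3}).
\]

Fix a profile $q$ satisfying this inequality, and let $q'$ differ from it in at most $R$ coordinates. With $G(i)$ the group of agent $i$, the density of $P(\cdot\mid q')$ with respect to $P(\cdot\mid q)$ is proportional to
\[
\omega(s)=\prod_{i:\,q_i'\ne q_i}\frac{\mu_{G(i),s}(q_i')}{\mu_{G(i),s}(q_i)}\in[\kappa^R,\kappa^{-R}].
\]
Since $R\le n^{1/6}$, it follows that $P(S\setminus S(q)\mid q')\le\kappa^{-2R}\exp(-\kappa n^{1/3})=O(n^{-1/3})$. For $s,s'\in S(q)$,
\[
\omega(s)/\omega(s')\le(1+2n^{-1/3}/\kappa)^{2R}=1+O(Rn^{-1/3}).
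\]
Thus both posteriors give mass $1-O(n^{-1/3})$ to $S(q)$, and conditioned on $S(q)$ their density ratio is $1+O(Rn^{-1/3})$. By the triangle inequality, the posteriors at any two signal profiles within distance $R$ of $q$ have $L^1$ distance at most some $d=O(Rn^{-1/3})$.

Let $x,y\in[0,K]^m$ and $r=\|x-y\|$. Monotonicity and {\bf A2} give $|v_i(x,\theta_i,s)-v_i(y,\theta_i,s)|\le L_Kr$. Passing from one such posterior to another therefore changes the expected utility difference by at most $L_Krd$. For $\delta\le1$, adding $\delta r\one$ to $x$ raises expected utility by at least $\delta r/L_K$. Hence $\delta_i(t;R,K)\le L_K^2d$. On the exceptional set of signal profiles, use $\delta_i\le1$. \qed

\pf{Proof of Theorem \ref{thm-macro}} Fix $\varepsilon$ and take $\sigma=\exp(-n^{1/7})$. Then $R=O(n^{1/7})$, so $R^3/n\to0$, and Lemma \ref{lm-small} gives $R\,\E\,\delta(t;R,C)=O(n^{-1/21})$. For all large $n$, the mechanism of Theorem \ref{thm-expost} thus has $\Pr(\Gamma>\varepsilon)\le2\varepsilon$. Under {\bf A3}, for large $n$ we also have $e_n\ge\sigma\one$ and $L_1\sigma\le\varepsilon/L_1$. Then (\ref{eq-fin}) holds, and the mechanism of Theorem \ref{thm-bayes} satisfies the same bound. Let $\varepsilon$ decrease to zero sufficiently slowly with $n$. \qed

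\pf{Proof of Corollary \ref{cor-limit}} The net trades of $f^n$ depend on finitely many comparisons, so the outcome and its gap are Borel functions of the characteristics. The characteristics are exchangeable. The gap therefore has the same distribution as it would after a random reordering of the agents. By Theorem \ref{thm-private} and the Borel--Cantelli lemma, it tends to zero almost surely. Conditioned on $s$, the empirical distributions of characteristics converge weakly to $\nu_s$ almost surely. Lemma \ref{lm-limit} completes the proof. \qed

\end{document}
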